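\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\loglap}{L_{\Delta}}
\newcommand{\cAG}{\mathcal{AG}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\supp}{supp}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\large\bf A short proof of the extension theorem for the logarithmic Laplacian}

\medskip
{\small Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}
Chen, Hauer and Weth showed that the logarithmic Laplacian on $\R^N$ is a
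renormalized boundary value of the solution of a weighted Neumann problem on
the upper half-space. We give a short proof of their theorem in its full
generality. It rests on an exact identity: at every positive height, the
renormalized solution is an average of the truncated integrals that define the
logarithmic Laplacian. The pointwise and the distributional boundary formulas
then follow together from dominated convergence in one real variable, and the
constant $2(\ln 2-\gamma)$ comes from a single Beta integral. The proof also
shows that the pointwise formula holds wherever the principal value exists,
without any continuity assumption.
\end{abstract}

\section{Introduction}

A nonlocal operator becomes accessible to local PDE methods once it is realized
as a boundary operator in one more dimension. The model case is the fractional
Laplacian $(-\Delta)^s$, $0<s<1$. By a theorem of Caffarelli and Silvestre
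\cite{CS}, it is a multiple of the Dirichlet-to-Neumann map of
$\Div(t^{1-2s}\nabla\,\cdot\,)$ on $\R^{N+1}_+=\R^N\times(0,\infty)$.

The derivative of $(-\Delta)^s$ at $s=0$ is the \emph{logarithmic Laplacian}
$\loglap$ of Chen and Weth \cite{CW}. Its symbol is $2\ln|\xi|$, and its
integral form, which we take as the definition, is
\begin{equation}\label{eq:loglap}
\loglap u(x)=c_N\,\mathrm{P.V.}\!\int_{|z|<1}\frac{u(x)-u(x+z)}{|z|^N}\,dz
-c_N\int_{|z|>1}\frac{u(x+z)}{|z|^N}\,dz+\rho_N\,u(x).
\end{equation}
Here $N\ge1$ and
\[
c_N=\frac{2}{|\mathbb S^{N-1}|},\qquad
\rho_N=2\ln2+\psi\bigl(\tfrac N2\bigr)-\gamma,\qquad
\psi=\frac{\Gamma'}{\Gamma},\qquad \gamma=-\Gamma'(1).
\]
The natural class of data is the space $L^1_0(\R^N)$ of measurable functions
$u:\R^N\to\R$ with
\[
\|u\|_{L^1_0}:=\int_{\R^N}\frac{|u(x)|}{(1+|x|)^N}\,dx<\infty .
\]
For such $u$, the distribution $\loglap u$ is given by
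$\phi\mapsto\int u\,\loglap\phi\,dx$. The integrals in \eqref{eq:loglap}
converge absolutely if $u$ is also \emph{Dini continuous at $x$}, that is, if
$\int_0^1\sup_{|z|<r}|u(x+z)-u(x)|\,\frac{dr}r<\infty$.

An extension problem for $\loglap$ was found by Chen, Hauer and Weth \cite{CHW}.
It is posed in the following class.

\begin{definition}
Let $\Omega$ be $\R^d$ or an open half-space in $\R^d$. A measurable function
$w$ on $\Omega$ has \emph{algebraic growth}, written $w\in\cAG(\Omega)$, if there
are $C,\sigma>0$ such that $\|w\|_{L^1(B_1(X)\cap\Omega)}\le C(1+|X|)^\sigma$
for all $X\in\Omega$.
\end{definition}

Equivalently, the integral of $|w|$ over $\Omega\cap\{|X|<R\}$ grows at most like
a power of $R$, because this set is covered by $O(R^d)$ unit balls centered in it.
Our aim is a simple proof of the following result.

\begin{theorem}[{\cite[Theorem 1.2]{CHW}}]\label{thm:main}
Let $u\in L^1_0(\R^N)$. Exactly one function
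$w=w_u\in\cAG(\R^{N+1}_+)\cap C^\infty(\R^{N+1}_+)$ satisfies
\begin{equation}\label{eq:problem}
\left\{
\begin{aligned}
-\Div(t\nabla w)&=0 &&\text{in }\R^{N+1}_+,\\
-t\,\partial_tw(\cdot,t)&\to u &&\text{in }L^1_{loc}(\R^N)\text{ as }t\to0^+,\\
w(x,t)&\to0 &&\text{as }t\to\infty,\text{ for every }x\in\R^N.
\end{aligned}
\right.
\end{equation}
It has the following properties.
\begin{enumerate}
\item[(i)] For all $(x,t)\in\R^{N+1}_+$,
\begin{equation}\label{eq:poisson}
w_u(x,t)=\frac{c_N}{2}\int_{\R^N}\frac{u(z)}{(|x-z|^2+t^2)^{N/2}}\,dz .
\end{equation}
\item[(ii)] $w_u(\cdot,t)/\ln t\to-u$ in $L^1_{loc}(\R^N)$ as $t\to0^+$.
\item[(iii)] In the sense of distributions on $\R^N$,
\begin{equation}\label{eq:trace}
\loglap u=2(\ln2-\gamma)\,u-2\lim_{t\to0^+}\bigl(w_u(\cdot,t)+u\ln t\bigr).
\end{equation}
\item[(iv)] Formula \eqref{eq:trace} holds pointwise at every $x$ at which $u$ is
Dini continuous.
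\end{enumerate}
\end{theorem}

The idea of the proof is to compare the two sides of \eqref{eq:trace} before any
limit is taken. For $\eps>0$ put
\begin{equation}\label{eq:trunc}
I_\eps u(x):=c_N\int_{|z|>\eps}\frac{u(x+z)}{|z|^N}\,dz,\qquad
L_\eps u:=(\rho_N-2\ln\eps)\,u-I_\eps u .
\end{equation}
If $\eps<1$, then $c_N\int_{\eps<|z|<1}|z|^{-N}dz=-2\ln\eps$, so $L_\eps u(x)$ is
the right-hand side of \eqref{eq:loglap} with the ball $\{|z|\le\eps\}$ removed.
Thus \eqref{eq:loglap} says that $\loglap u(x)=\lim_{\eps\to0^+}L_\eps u(x)$.
Next let
\begin{equation}\label{eq:F}
F(r):=\frac{r^N}{(1+r^2)^{N/2}},\qquad\text{so that}\qquad
F'(r)=\frac{N\,r^{N-1}}{(1+r^2)^{N/2+1}} .
\end{equation}
Since $F$ increases from $0$ to $1$, its derivative is a probability density on
$(0,\infty)$.

\begin{proposition}\label{prop:average}
Let $u\in L^1_0(\R^N)$ and define $w_u$ by \eqref{eq:poisson}. Then, for all
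$x\in\R^N$ and $t>0$,
\begin{equation}\label{eq:average}
2(\ln2-\gamma)\,u(x)-2\bigl(w_u(x,t)+u(x)\ln t\bigr)
=\int_0^\infty L_{tr}u(x)\,F'(r)\,dr .
\end{equation}
\end{proposition}

Parts (iii) and (iv) both follow by letting $t\to0^+$ under the integral sign.

\begin{remark}\label{rem:scope}
(i) Our proof of (iv) uses only that the principal value in \eqref{eq:loglap}
exists and is finite. The function $u$ need not be continuous at $x$.

(ii) As in \cite[Proposition 4.4]{CHW}, we prove (iii) for all test functions in
$C^D_c(\R^N)$. This is the space of compactly supported $\phi$ whose modulus of
continuity $\omega_\phi$ on $\R^N$ satisfies
$\int_0^1\omega_\phi(r)\frac{dr}{r}<\infty$.
\end{remark}

The extension problem has two further formulations, in which the boundary
condition becomes a source term \cite[Theorems 1.5 and 1.6]{CHW}. We do not need
them for Theorem~\ref{thm:main}, but they follow quickly. In the next statement,
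limits refer to the representatives that are continuous for $t\ne0$ and $y\ne0$,
respectively.

\begin{corollary}[\cite{CHW}]\label{cor:variants}
Let $u\in L^1_0(\R^N)$.
\begin{enumerate}
\item[(a)] The function $w(x,t)=w_u(x,|t|)$ is the only distributional solution in
$\cAG(\R^{N+1})$ of $-\Div(|t|\nabla w)=2u\,dx\otimes\delta_0$ that is even in $t$
and tends to $0$ as $|t|\to\infty$ for every $x$.
\item[(b)] The function $W(x,y)=w_u(x,|y|)$, $y\in\R^2$, is the only distributional
solution in $\cAG(\R^{N+2})$ of $-\Delta W=2\pi u\,dx\otimes\delta_{(0,0)}$ that
tends to $0$ as $|y|\to\infty$ for every $x$.
\end{enumerate}
\end{corollary}

Let us compare our argument with earlier work. In \cite[Section 4]{CHW}, part (iv)
is proved by cutting the integral \eqref{eq:poisson} into three regions and
expanding each piece. This produces two constants, which are evaluated in an
appendix by recursion on $N$, separately in even and odd dimensions. Part (iii) is
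then deduced from a locally uniform version of (iv) and a decay estimate. The
identity \eqref{eq:average} makes all these steps unnecessary. In the existence
proof, one splitting of $u$ into a near and a far part replaces the case
distinctions of \cite[Lemmas 3.2 and 3.5]{CHW}. For uniqueness we keep the idea of
\cite{CHW}, which is to pass to a harmonic function on $\R^{N+2}$ and apply
Liouville's theorem. We only shorten its execution, by going there directly rather
than through the reflected problem (a). The link between such weighted equations
and axially symmetric harmonic functions is classical, see Weinstein \cite{W}.

Averaging sharp cut-offs to obtain a smooth one is also an old device: it is the
usual way to prove Abelian theorems in summability theory \cite{H}. A familiar
relative of \eqref{eq:trace} is the comparison of the conjugate Poisson integral
with the truncated Hilbert transform \cite[Chapter VI]{SW}. Our contribution is
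the identity \eqref{eq:average} and its use for $\loglap$.

Several related results have appeared since \cite{CHW}. Lee \cite{L} interprets
the boundary operator through renormalization, using the Fourier transform and
Bessel functions; his data are Schwartz functions. Betancor, de Le\'on-Contreras
and Rodr\'iguez-Mesa \cite{BLR} treat Schr\"odinger operators and the discrete
Laplacian by heat semigroups. In the Schr\"odinger case they rely on \cite{CHW}
for the growth bound and the Neumann condition. There are also extension theorems
for the logarithmic $p$-Laplacian of compactly supported H\"older functions
\cite{BR}, for logarithms of Bessel operators \cite{BDFQ}, and for the
fractional-logarithmic Laplacian \cite{CCH}. The only earlier proof of the whole
of Theorem~\ref{thm:main} that we know of is the original one.

The paper proceeds as follows. Section~\ref{sec:problem} proves existence,
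uniqueness, (i) and (ii). Section~\ref{sec:trace} proves
Proposition~\ref{prop:average}, (iii) and (iv), and Section~\ref{sec:variants}
deduces Corollary~\ref{cor:variants}. Beyond basic integration theory and Green's
formula, we use three textbook facts.
\begin{enumerate}
\item[(A)] If $p,f\in L^1(\R^N)$ and $\int p=1$, then $t^{-N}p(\cdot/t)*f\to f$ in
$L^1(\R^N)$ as $t\to0^+$ \cite[Theorem 8.14]{F}.
\item[(B)] A harmonic tempered distribution on $\R^d$ is a polynomial, since its
Fourier transform is supported at the origin \cite[Section 2.4]{G}.
\item[(C)] Euler's Beta integral:
$\int_0^\infty\tau^{a-1}(1+\tau)^{-a-b}\,d\tau=\Gamma(a)\Gamma(b)/\Gamma(a+b)$ for
$a,b>0$.
\end{enumerate}

\section{Unique solvability of the weighted Neumann problem}\label{sec:problem}

By a \emph{solution} we mean a function in
$\cAG(\R^{N+1}_+)\cap C^\infty(\R^{N+1}_+)$ that satisfies \eqref{eq:problem}. We
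write $B_R=\{x\in\R^N:|x|<R\}$ and
\[
k_t(x)=k(x,t):=\frac{c_N}{2}\,(|x|^2+t^2)^{-N/2}.
\]
From now on $u\in L^1_0(\R^N)$, and $w_u(\cdot,t):=k_t*u$ is the function in
\eqref{eq:poisson}.

\begin{lemma}\label{lem:existence}
The function $w_u$ is a solution.
\end{lemma}

\begin{proof}
Fix $R\ge1$. Each derivative $\partial^\alpha k$ is smooth on
$\R^{N+1}\setminus\{0\}$ and homogeneous of degree $-N-|\alpha|$. Hence
\[
|\partial^\alpha k(x-z,t)|\le C_{R,\alpha}\,(1+|z|)^{-N}
\qquad\text{for }x\in B_R,\ t\ge1/R,\ z\in\R^N .
\]
By dominated convergence, $w_u$ is smooth, may be differentiated under the integral
sign, and tends to $0$ as $t\to\infty$. With $X=(x,t)$, the field $t\nabla k$ is a
constant multiple of $hX$, where $h=t|X|^{-N-2}$ is homogeneous of degree
$-(N+1)$. Euler's relation gives $\Div(hX)=(N+1)h+X\cdot\nabla h=0$, and therefore
$\Div(t\nabla w_u)=0$.

It remains to check the Neumann condition and the growth. Write $u=u_1+u_2$ with
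$u_1=u\,1_{B_{2R}}$. If $x\in B_R$ and $|z|\ge2R$, then
$|x-z|\ge(1+|z|)/3\ge1$. So, with constants $C$ depending only on $N$ and
$\|u\|_{L^1_0}$,
\begin{equation}\label{eq:split}
\|u_1\|_{L^1(\R^N)}\le CR^N,\qquad
k_t*|u_2|\le C\quad\text{on }B_R\text{ for all }t>0 .
\end{equation}

We have $-t\,\partial_tw_u(\cdot,t)=p_t*u$, where
\[
p_t(x)=\frac{Nt^2}{|x|^2+t^2}\,k_t(x)=t^{-N}p_1(x/t),\qquad
\int_{\R^N}p_1\,dx=\int_0^\infty F'(r)\,dr=1 .
\]
By (A), $p_t*u_1\to u_1$ in $L^1(\R^N)$. On $B_R$ we have $u_1=u$ and
$|p_t*u_2|\le Nt^2\,k_t*|u_2|\le Ct^2$. Thus $p_t*u\to u$ in $L^1(B_R)$, which is
the Neumann condition.

Finally, $k_t(x)\le Ct^{-1/2}|x|^{1/2-N}$, so \eqref{eq:split} gives
\[
\|w_u(\cdot,t)\|_{L^1(B_R)}\le\|k_t\|_{L^1(B_{3R})}\|u_1\|_{L^1(\R^N)}+CR^N
\le CR^N\bigl((R/t)^{1/2}+1\bigr).
\]
Integrating in $t$, we get $\|w_u\|_{L^1(B_R\times(0,R))}\le CR^{N+1}$. Hence
$w_u\in\cAG(\R^{N+1}_+)$.
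\end{proof}

\begin{lemma}\label{lem:log}
Every solution $w$ satisfies $w(\cdot,t)/\ln t\to-u$ in $L^1_{loc}(\R^N)$ as
$t\to0^+$.
\end{lemma}

\begin{proof}
Integrate $\partial_\tau\bigl(w(x,\tau)+u(x)\ln\tau\bigr)$ over $t<\tau<1$. For
each $R>0$ this gives
\[
\|w(\cdot,t)+u\ln t\|_{L^1(B_R)}\le\|w(\cdot,1)\|_{L^1(B_R)}
+\int_t^1\|\tau\,\partial_\tau w(\cdot,\tau)+u\|_{L^1(B_R)}\,\frac{d\tau}{\tau}.
\]
The norm under the integral tends to $0$ with $\tau$, so the right-hand side is
$o(|\ln t|)$.
\end{proof}

\begin{lemma}\label{lem:uniqueness}
There is at most one solution.
\end{lemma}

\begin{proof}
The difference $v$ of two solutions is a solution with datum $0$. Following
\cite{CHW}, put $V(x,y):=v(x,|y|)$ for $y\in\R^2\setminus\{0\}$. Then
$\Delta V=t^{-1}\Div(t\nabla v)=0$ for $t=|y|>0$. Moreover,
\begin{equation}\label{eq:lift}
\int_{|x|<R,\;|y|<R}|V|\,dx\,dy\le2\pi R\,\|v\|_{L^1(B_R\times(0,R))},
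\end{equation}
so $V\in\cAG(\R^{N+2})$. In particular, $V$ is locally integrable and tempered.
For $\Phi\in C_c^\infty(B_R\times\R^2)$, Green's formula on $\{|y|>\eps\}$ yields
\[
\Bigl|\int_{|y|>\eps}V\,\Delta\Phi\,dx\,dy\Bigr|
\le2\pi\|\Phi\|_{C^1}\int_{B_R}\bigl(\eps|v(x,\eps)|+\eps|\partial_tv(x,\eps)|\bigr)\,dx .
\]
The right-hand side tends to $0$ with $\eps$, by Lemma~\ref{lem:log} and the
Neumann condition. Hence $\Delta V=0$ in $\R^{N+2}$ in the sense of
distributions, and $V$ is a polynomial by (B). For each $x$, the polynomial
$V(x,\cdot)$ tends to $0$ at infinity. Therefore $V=0$.
\end{proof}

The three lemmas give existence, uniqueness and parts (i) and (ii) of
Theorem~\ref{thm:main}.

\section{The boundary representation of the logarithmic Laplacian}\label{sec:trace}

\subsection{The extension as an average of truncations}

\begin{proof}[Proof of Proposition~\ref{prop:average}]
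For $z\ne0$, the definition of $F$ gives
\[
\frac1{(|z|^2+t^2)^{N/2}}=\frac{F(|z|/t)}{|z|^N}
=\int_0^\infty\frac{1_{\{|z|>tr\}}}{|z|^N}\,F'(r)\,dr .
\]
Multiply by $c_N\,u(x+z)$ and integrate in $z$. Fubini's theorem applies because
$w_{|u|}(x,t)<\infty$, and we obtain
\begin{equation}\label{eq:layer}
2\,w_u(x,t)=\int_0^\infty I_{tr}u(x)\,F'(r)\,dr .
\end{equation}
Next, the substitution $\tau=r^2$ and (C) give
\[
\int_0^\infty r^{2s}F'(r)\,dr=\frac{\Gamma(\frac N2+s)\,\Gamma(1-s)}{\Gamma(\frac N2)}
\qquad\text{for }|s|<\tfrac12 .
\]
Differentiating at $s=0$, we find
$\int_0^\infty2\ln r\,F'(r)\,dr=\psi(\frac N2)+\gamma$. By the definition of
$\rho_N$, this means that
\begin{equation}\label{eq:constant}
2(\ln2-\gamma)-2\ln t=\int_0^\infty\bigl(\rho_N-2\ln(tr)\bigr)\,F'(r)\,dr .
\end{equation}
Multiplying \eqref{eq:constant} by $u(x)$ and subtracting \eqref{eq:layer} gives
\eqref{eq:average}.
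\end{proof}

\subsection{The pointwise and the distributional limit}

\begin{proof}[Proof of Theorem~\ref{thm:main} (iii) and (iv)]
Since $u\in L^1_0(\R^N)$, for each $\delta>0$
\begin{equation}\label{eq:tail}
I_\delta|u|\ \text{ is locally bounded on }\R^N,\qquad\text{and}\qquad
|I_\eps u|\le I_\delta|u|\quad\text{for }\eps\ge\delta .
\end{equation}
Fix a point $x$ as in (iv), or a test function $\phi\in C_c^D(\R^N)$ for (iii), and
put
\begin{align*}
g(\eps)&:=L_\eps u(x), & \ell&:=\loglap u(x) &&\text{in case (iv)},\\
g(\eps)&:=\int_{\R^N}\phi\,L_\eps u\,dx, & \ell&:=\int_{\R^N}u\,\loglap\phi\,dx
&&\text{in case (iii)}.
\end{align*}
By Proposition~\ref{prop:average}, the assertion in either case is that
\begin{equation}\label{eq:goal}
\int_0^\infty g(tr)\,F'(r)\,dr\to\ell\qquad\text{as }t\to0^+ .
\end{equation}
In case (iii) we have integrated \eqref{eq:average} against $\phi$. Fubini's theorem
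applies there by \eqref{eq:layer} for $|u|$, since $u$ and $w_{|u|}(\cdot,t)$ are
locally integrable.

We first note that $g(\eps)\to\ell$ as $\eps\to0^+$. In case (iv) this is the
definition of the principal value. In case (iii), the kernel of $I_\eps$ is even,
so $g(\eps)=\int u\,L_\eps\phi\,dx$ by \eqref{eq:tail} and Fubini's theorem. For
$\eps<1$, the function $\loglap\phi-L_\eps\phi$ vanishes outside
$\supp\phi+\overline{B_1}$, and
\[
|\loglap\phi(x)-L_\eps\phi(x)|
=c_N\Bigl|\int_{|z|<\eps}\frac{\phi(x)-\phi(x+z)}{|z|^N}\,dz\Bigr|
\le2\int_0^\eps\omega_\phi(r)\,\frac{dr}r\to0 .
\]
As $u$ is locally integrable, $\ell$ is well defined and $g(\eps)\to\ell$.

In particular, $g$ is bounded on some interval $(0,\delta)$. For $\eps\ge\delta$ we
use \eqref{eq:trunc} and \eqref{eq:tail}, and conclude that
$|g(\eps)|\le C\ln(2+\eps)$ for all $\eps>0$. Thus, for $t\le1$, the integrand in
\eqref{eq:goal} is dominated by the integrable function $C\ln(2+r)\,F'(r)$. Since
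$\int_0^\infty F'=1$, dominated convergence gives \eqref{eq:goal}.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}, including the two refinements in
Remark~\ref{rem:scope}.

\section{The formulations with a source term}\label{sec:variants}

\begin{proof}[Proof of Corollary~\ref{cor:variants}]
Let $w=w_u$ and $\phi\in C_c^\infty(\R^{N+1})$. By Green's formula, the integral of
$w\Div(t\nabla\phi)$ over $\{t>\eps\}$ equals
$\eps\int_{\R^N}(\phi\,\partial_tw-w\,\partial_t\phi)(x,\eps)\,dx$. Letting
$\eps\to0^+$ and using the Neumann condition and Lemma~\ref{lem:log}, we get
\begin{equation}\label{eq:weak}
-\int_{\R^{N+1}_+}w\,\Div(t\nabla\phi)\,dx\,dt=\int_{\R^N}u(x)\,\phi(x,0)\,dx .
\end{equation}
Adding the same identity for $\phi(x,-t)$ shows that $w_u(x,|t|)$ solves the
equation in (a). Its growth and decay are those of $w_u$.

Now let $w$ be any function with the properties in (a). It satisfies
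\eqref{eq:weak} for all test functions that are even in $t$. Given
$\Phi\in C_c^\infty(\R^{N+2})$, the function
$\phi(x,t)=\int_{\mathbb S^1}\Phi(x,t\theta)\,d\theta$ is such a test function, and
\[
\phi(x,0)=2\pi\,\Phi(x,0),\qquad
\Div(t\nabla\phi)(x,t)=t\int_{\mathbb S^1}(\Delta\Phi)(x,t\theta)\,d\theta .
\]
In polar coordinates, \eqref{eq:weak} therefore says that $w(x,|y|)$ solves the
equation in (b). This function decays as required, and it has algebraic growth by
\eqref{eq:lift}. So (b) has the stated solution, and uniqueness in (a) follows from
uniqueness in (b). Finally, the difference of two solutions in (b) is harmonic and
tempered. By (B) it is a polynomial, and the decay condition forces it to vanish.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BDFQ} J.~J. Betancor, E. Dalmasso, J.~C. Fari\~na and P. Quijano,
\emph{Higher order logarithms of Bessel operators and an extension problem},
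arXiv:2608.19516 (2026).

\bibitem{BLR} J.~J. Betancor, M. de Le\'on-Contreras and L. Rodr\'iguez-Mesa,
\emph{Extension theorems for logarithmic Schr\"odinger and discrete Laplacian
operators}, arXiv:2604.03638 (2026).

\bibitem{BR} J.~J. Betancor and L. Rodr\'iguez-Mesa,
\emph{The logarithmic $p$-Laplacian on hyperbolic spaces}, arXiv:2608.01079 (2026).

\bibitem{CS} L. Caffarelli and L. Silvestre,
\emph{An extension problem related to the fractional Laplacian},
Comm. Partial Differential Equations \textbf{32} (2007), 1245--1260.

\bibitem{CCH} H. Chen, R. Chen and D. Hauer,
\emph{The fractional-logarithmic Laplacian: fundamental properties and
eigenvalues}, arXiv:2602.06581 (2026).

\bibitem{CHW} H. Chen, D. Hauer and T. Weth,
\emph{An extension problem for the logarithmic Laplacian}, arXiv:2312.15689 (2023).

\bibitem{CW} H. Chen and T. Weth,
\emph{The Dirichlet problem for the logarithmic Laplacian},
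Comm. Partial Differential Equations \textbf{44} (2019), 1100--1139.

\bibitem{F} G.~B. Folland, \emph{Real Analysis}, 2nd ed., Wiley, New York, 1999.

\bibitem{G} L. Grafakos, \emph{Classical Fourier Analysis}, 3rd ed., Springer,
New York, 2014.

\bibitem{H} G.~H. Hardy, \emph{Divergent Series}, Clarendon Press, Oxford, 1949.

\bibitem{L} D. Lee,
\emph{An extension problem for higher order operators and operators of logarithmic
type via renormalization}, arXiv:2502.10747 (2025).

\bibitem{SW} E.~M. Stein and G. Weiss,
\emph{Introduction to Fourier Analysis on Euclidean Spaces},
Princeton University Press, Princeton, 1971.

\bibitem{W} A. Weinstein, \emph{Generalized axially symmetric potential theory},
Bull. Amer. Math. Soc. \textbf{59} (1953), 20--38.

\end{thebibliography}

\end{document}
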